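\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ul}{\underline U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\refitem}{\par\noindent\hangindent=2em\hangafter=1 }
\title{A Short Proof of Social Learning under Selective Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Zhao's (2026) theorem that Bayesian agents learn under action-dependent sampling whenever generalized expanding detectability holds. The original proof builds a decision rule that imitates predecessors despite selection. We show that no such rule is needed. If a predecessor earns more than an agent can earn from social information, then the agent's posterior is correlated with the sampling noise in that predecessor's record. The noises are orthogonal, so Bessel's inequality limits how many such predecessors the agent can detect. The theorem follows in about a page, under its original hypotheses. We also give brief proofs of Zhao's necessity result, binary characterization, and anonymous-sampling theorem. Finally, we observe that the arguments allow displays to persist from one observer to the next.
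\end{abstract}

\section{Introduction}

What people see of earlier choices often depends on what was chosen. A sale leaves a record, while a decision not to buy usually leaves none. Zhao (2026) introduces this feature into sequential social learning by letting each agent see each predecessor with a probability that depends on the predecessor's action. The main theorem of that paper says that payoffs still converge to their full-information level under a condition called generalized expanding detectability (GED). How much machinery does this conclusion require?

The hard step is welfare inheritance: a late agent must be shown to earn, from social information alone, almost as much as her predecessors. Copying a displayed action does not achieve this, because displayed actions are a biased sample. Zhao therefore constructs a corrected imitation rule. A diagonal argument selects a moving window of predecessors, and the dates are split into two regimes. In one, the agent thins the displays at random, averages them, projects the average onto the simplex, and draws an action from the result. In the other, she decodes a single predecessor who is almost perfectly detectable. Each regime has its own total-variation estimate.

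Our approach is to examine the agent's posterior directly. The record of a predecessor yields an unbiased estimate of her action. The amount by which she outperforms the agent's social information is at most the inner product of the estimation error with the agent's vector of posterior expected payoffs. That vector is bounded, and the errors of different predecessors are orthogonal. One application of Bessel's inequality then bounds the product that appears in GED. There is no window, case split, thinning, projection, or decision rule to analyze.

Our main result is this proof of Zhao's Theorem~1, for every finite menu, prior, and equilibrium, and for arbitrary nonstationary sampling. It is complete in Appendices~\ref{app:key}--\ref{app:AK}, and it uses no result from the social learning literature. The rest of the paper is not needed for it. There we recover Zhao's necessity theorem by a coupling and the anonymous-sampling theorem by the same inner-product calculation. As an extension, we drop the assumption that displays are redrawn for every observer.

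\subsection{Related Literature}

The closest work is Zhao (2026), which contains the only earlier proof we know.\footnote{Our comparisons are with the version dated November 21, 2026, the only text of that paper we have consulted. Its arXiv number is also listed under the title ``Social Learning against Garbling.''} The model and the statements of Theorems~\ref{thm:main}, \ref{thm:nec}, and~\ref{thm:anon} and Corollary~\ref{cor:binary} are Zhao's. So is the idea of treating the least-displayed action as a baseline. Our estimate is Zhao's statistic, rescaled and averaged over its thinning, and is a form of the estimator of Horvitz and Thompson (1952). What we add is Lemma~\ref{lem:key} and its use in place of imitation. Zhao's construction also delivers an explicit rule that works for every action history. Our argument gives no such rule, and the theorem does not require one.

The division of the proof into inheritance and improvement is the improvement principle of Banerjee and Fudenberg (2004) and Acemoglu et al.\ (2011). Kartik et al.\ (2024) introduce excludability, show that it rules out beliefs at which agents are stuck on a wrong action, and obtain the improvement step from compactness. Lemmas~\ref{lem:improve} and~\ref{lem:AK} are short versions of their arguments. We use compactness only on the simplex of beliefs, as Zhao does in the anonymous case.

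Both devices in Lemma~\ref{lem:key} are familiar in other fields. Evaluating a payoff at an unbiased estimate of a corrupted label is the method of Natarajan et al.\ (2013). That a bounded function cannot be strongly correlated with many independent coins is a basic consequence of Parseval's identity in the analysis of Boolean functions (O'Donnell, 2014). We have not seen them combined to prove welfare inheritance.

\section{Setup}

\subsection{Preferences, signals, and equilibrium}

A state $\omega$ is drawn from a prior $\pi$ on a finite set $\Omega$. Agents $t=1,2,\dots$ act in turn. Agent $t$ picks $A_t$ from a finite menu $B$ and receives $u(A_t,\omega)$. A one-action menu is trivial, so let $|B|\ge2$. After a positive affine transformation, we may assume $0\le u\le1$.

Before acting, agent $t$ sees a social record $O_t$, described below, and a private signal $S_t$ in a standard Borel space $\mathsf S$. Given $\omega=\theta$, the signals are i.i.d.\ with law $F_\theta$ and are independent of all sampling and decision randomizations. In an equilibrium, each agent uses a measurable, possibly randomized, best response to $(O_t,S_t)$. We fix an arbitrary equilibrium throughout.

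For $\mu\in\Delta(\Omega)$, the values of acting with no further information, with one signal, and with knowledge of the state are
\begin{gather*}
v(\mu)=\max_{a\in B}\sum_\theta\mu(\theta)u(a,\theta),\qquad
v^F(\mu)=\sup_{\sigma}\sum_\theta\mu(\theta)\int u(\sigma(s),\theta)\,F_\theta(ds),\\
v^*(\mu)=\sum_\theta\mu(\theta)\max_{a\in B}u(a,\theta),
\end{gather*}
where $\sigma$ ranges over measurable maps $\mathsf S\to B$. Each is a supremum of linear functions with coefficients in $[0,1]$, and hence is continuous. Put $I=v^F-v$ and $G=v^*-v$, so that $0\le I\le G\le1$. The assumption on preferences and information is the adequate-knowledge condition
\[
\mathrm{AK}:\qquad I(\mu)>0\quad\text{whenever}\quad G(\mu)>0.
\]

Zhao's standing assumption is \emph{excludability}. Let $\Omega_{a,b}=\{\theta:u(a,\theta)>u(b,\theta)\}$. Excludability says that for all actions $a,b$, all $\eps>0$, and all $\mu\in\Delta(\Omega_{a,b}\cup\Omega_{b,a})$ with $\mu(\Omega_{a,b})>0$, one signal moves the posterior of $\Omega_{a,b}$ above $1-\eps$ with positive $\mu$-probability. It implies AK (Lemma~\ref{lem:AK}). Zhao notes that AK is enough for the theorem, and we work under this weaker hypothesis.

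\subsection{Selective Sampling}

For $i<t$, let $D_{i,t}\in\{0,1\}$ record whether agent $t$ is shown agent $i$'s action. Given $\omega$ and $A_{<t}=(A_1,\dots,A_{t-1})$, the indicators $(D_{i,t})_{i<t}$ are independent, and
\[
\PP(D_{i,t}=1\mid A_{<t},\omega)=Q_{i,t}(A_i)
\]
for known functions $Q_{i,t}:B\to[0,1]$. Let $X_{i,t}=A_i$ if $D_{i,t}=1$ and $X_{i,t}=\varnothing$ otherwise. Except in Section~\ref{sec:anon}, the record is $O_t=(X_{i,t})_{i<t}$.

Let $\mu_t=\PP(\omega\in\cdot\mid O_t)$ be the social posterior, and define
\[
U_t=\EE[u(A_t,\omega)],\qquad V_t=\EE[v(\mu_t)],\qquad U^*=v^*(\pi).
\]
Thus $V_t$ is the most that agent $t$ could earn without her signal. Since $S_t$ and $O_t$ are independent given $\omega$, optimality gives $U_t=\EE[v^F(\mu_t)]$. Since $v^*$ is linear, $U^*=\EE[v^*(\mu_t)]$. Therefore $V_t\le U_t\le U^*$, and
\begin{equation}\label{eq:gaps}
\EE[I(\mu_t)]=U_t-V_t,\qquad \EE[G(\mu_t)]=U^*-V_t.
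\end{equation}

\section{Main Results}

\subsection{Nonanonymous Sampling}

\subsubsection{Sufficiency of Expanding Detectability}

The detectability of agent $i$ by agent $t$ is the second-smallest display probability,
\[
\rho_{i,t}=\min_{a\ne b}\max\{Q_{i,t}(a),Q_{i,t}(b)\}.
\]
Zhao's condition is
\[
\mathrm{GED}:\qquad
\lim_{t\to\infty}\prod_{i=K+1}^{t-1}(1-\rho_{i,t})=0\quad\text{for each }K\ge0.
\]

\begin{theorem}[Adequate learning; Zhao, 2026, Theorem~1]\label{thm:main}
Assume GED, and assume excludability or, more generally, AK. Then $U_t\to U^*$ for every prior and every equilibrium.
\end{theorem}

The proof rests on the following bound, which needs neither GED nor AK. It says that an agent cannot detect much of the group whose payoffs exceed the value of her social record.

\begin{lemma}[Few better predecessors]\label{lem:key}
For every $t$ and every $\delta>0$,
\begin{equation}\label{eq:key}
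\prod_{i<t:\ U_i\ge V_t+\delta}(1-\rho_{i,t})\ \ge\ e^{-2|B|/\delta^2}.
\end{equation}
\end{lemma}

The mechanism is \emph{orthogonality of sampling noise}. If agent $t$ knew $A_i$, she could earn $U_i$. She has only an unbiased estimate of $A_i$, so she may earn less, but only to the extent that her posterior responds to the error in that estimate. By Bessel's inequality, each predecessor who is ahead by $\delta$ uses up at least $\frac{\delta^2}{2}\cdot\frac{\rho_{i,t}}{1-\rho_{i,t}}$ of a total budget of $|B|$.

This explains why the steps of the original construction can be omitted. The sum of the odds $\rho_{i,t}/(1-\rho_{i,t})$ is large both when there are many faint records and when there is one nearly perfect record, so the two regimes need not be separated. The estimate is never used to choose an action, so it need not lie in the simplex.

The right side of \eqref{eq:key} does not depend on $t$, whereas GED sends such products to zero. This gives inheritance.

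\begin{proposition}[Welfare inheritance]\label{prop:inherit}
GED implies $\liminf_t V_t\ge\liminf_t U_t$.
\end{proposition}

Inheritance forces the value of the private signal to vanish along a subsequence. Under AK, the value of learning the state must vanish with it.

\begin{lemma}[Improvement]\label{lem:improve}
If AK holds and $\liminf_t V_t\ge\liminf_t U_t$, then $U_t\to U^*$.
\end{lemma}

\subsubsection{Necessity for Binary Menus}

When $B=\{a,b\}$, we have $\rho_{i,t}=\max\{Q_{i,t}(a),Q_{i,t}(b)\}$, and GED is what Zhao calls pairwise expanding detectability.

\begin{theorem}[Necessity; Zhao, 2026, Theorem~5]\label{thm:nec}
Let $B=\{a,b\}$. Suppose that $a$ is better than $b$ by at least $\Delta>0$ in state $\theta$, and $b$ is better than $a$ by at least $\Delta$ in state $\theta'$. Let $\beta=(F_\theta\wedge F_{\theta'})(\mathsf S)$. Then, for all $t>K\ge0$,
\[
U^*-U_t\ge\Delta\min\{\pi(\theta),\pi(\theta')\}\,\beta^{K+1}\prod_{i=K+1}^{t-1}(1-\rho_{i,t}).
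\]
In particular, if $\beta,\pi(\theta),\pi(\theta')>0$, then $U_t\to U^*$ requires GED.
\end{theorem}

The bound comes from running the game in both states at once. Agent $t$ cannot tell the runs apart if her own signal and the first $K$ signals agree across them and no later predecessor is displayed to her.

\subsubsection{The binary state-matching model}

Let $\Omega=B=\{0,1\}$ and $u(a,\theta)=\one\{a=\theta\}$, with a full-support prior. Suppose that $F_0$ and $F_1$ are mutually absolutely continuous, and that $dF_1/dF_0$ has essential infimum $0$ and essential supremum $\infty$.

\begin{corollary}[Exact characterization; Zhao, 2026, Corollary~6]\label{cor:binary}
In this model, $\PP(A_t=\omega)\to1$ in every equilibrium if GED holds, and in no equilibrium if GED fails.
\end{corollary}

\subsection{Anonymous Sampling}\label{sec:anon}

Now let $Q_{i,t}=q$ for all $i<t$, and let $O_t$ consist only of the counts $N_{a,t}=\#\{i<t:X_{i,t}=a\}$ for $a\in B$. The individual estimates are no longer observed. Their average is observed, and one application of the Cauchy--Schwarz inequality takes the place of Bessel's inequality.

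\begin{theorem}[Anonymous learning; Zhao, 2026, Theorem~7]\label{thm:anon}
Assume AK, and suppose that $q(a)=0$ for at most one $a\in B$. Then $U_t\to U^*$. In any state of positive prior probability that has a unique optimal action, the probability of that action tends to one.
\end{theorem}

\section{Extension: Persistent Displays}

Zhao's model redraws the displays for each observer. On many platforms, a decision that is shown once tends to be shown again. To allow this, let
\begin{equation}\label{eq:seeds}
D_{i,t}=\one\{W_{i,t}<Q_{i,t}(A_i)\},
\end{equation}
where each $W_{i,t}$ is uniform on $[0,1]$. Assume that the sequences $W_i=(W_{i,t})_{t>i}$ are independent across $i$, and jointly independent of the state, signals, and decision randomizations. Dependence within a sequence is unrestricted. Independent entries give the original model. If neither $W_{i,t}$ nor $Q_{i,t}$ varies with $t$, each action is either published to all successors or hidden from all of them.

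\begin{proposition}[Persistent displays]\label{prop:persist}
Theorems~\ref{thm:main}, \ref{thm:nec}, and~\ref{thm:anon} and Corollary~\ref{cor:binary} remain true in this model.
\end{proposition}

A display can now influence later actions, so the displays need not be independent given the action history. The estimation errors are still martingale differences, however, and therefore still orthogonal.

\section*{References}
\begingroup
\setlength{\parskip}{0.5em}

\refitem Acemoglu, Daron, Munther A. Dahleh, Ilan Lobel, and Asuman Ozdaglar (2011). ``Bayesian Learning in Social Networks.'' \emph{Review of Economic Studies} 78(4), 1201--1236.

\refitem Banerjee, Abhijit, and Drew Fudenberg (2004). ``Word-of-Mouth Learning.'' \emph{Games and Economic Behavior} 46(1), 1--22.

\refitem Horvitz, D. G., and D. J. Thompson (1952). ``A Generalization of Sampling Without Replacement from a Finite Universe.'' \emph{Journal of the American Statistical Association} 47(260), 663--685.

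\refitem Kartik, Navin, SangMok Lee, Tianhao Liu, and Daniel Rappoport (2024). ``Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning.'' \emph{Econometrica} 92(4), 1033--1062.

\refitem Natarajan, Nagarajan, Inderjit S. Dhillon, Pradeep Ravikumar, and Ambuj Tewari (2013). ``Learning with Noisy Labels.'' \emph{Advances in Neural Information Processing Systems} 26.

\refitem O'Donnell, Ryan (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

\refitem Zhao, Zihan (2026). ``Social Learning with Selective Sampling.'' arXiv:2608.16599, version dated November 21, 2026.
\par
\endgroup

\appendix
\section{Proofs for nonanonymous sampling}

\subsection{Proof of the bound on better predecessors}\label{app:key}

For random vectors in $\mathbb R^B$, write $\ip{x}{x'}=\EE[x\cdot x']$ and $\|x\|^2=\ip{x}{x}$. Let $e_a$ be the unit vector at $a$.

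\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $t$ and drop it from $Q_{i,t}$, $\rho_{i,t}$, $D_{i,t}$, and $X_{i,t}$. Let $y=(u(a,\omega))_{a\in B}$ and $\bar y=\EE[y\mid O_t]$. Then $V_t=\EE[\max_a\bar y(a)]$ and $\|\bar y\|^2\le|B|$.

Take $i<t$ with $\rho_i>0$, and let $b_i$ minimize $Q_i$. Then $Q_i(a)\ge\rho_i$ for all $a\ne b_i$. Define an estimate of $e_{A_i}$ and its error by
\begin{equation}\label{eq:Y}
Y_i=e_{b_i}+\sum_{a\ne b_i}\frac{\one\{X_i=a\}}{Q_i(a)}\,(e_a-e_{b_i}),
\qquad \xi_i=Y_i-e_{A_i}.
\end{equation}
If $A_i=b_i$, then $\xi_i=0$. Otherwise $\xi_i=\bigl(D_i/Q_i(A_i)-1\bigr)(e_{A_i}-e_{b_i})$. Given $(A_{<t},\omega)$, these scalar factors are independent, with mean zero and variance $1/Q_i(A_i)-1$. Hence
\begin{equation}\label{eq:noise}
\ip{y}{\xi_i}=0,\qquad
\ip{\xi_i}{\xi_j}=0\quad(i\ne j),\qquad
\|\xi_i\|^2\le2\,\frac{1-\rho_i}{\rho_i}.
\end{equation}
Since $Y_i$ is a function of $O_t$, we have $\ip{y}{Y_i}=\ip{\bar y}{Y_i}$, and so
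\begin{equation}\label{eq:chain}
U_i=\ip{y}{e_{A_i}}=\ip{y}{Y_i}=\ip{\bar y}{Y_i}
=\EE[\bar y(A_i)]+\ip{\bar y}{\xi_i}\le V_t+\ip{\bar y}{\xi_i}.
\end{equation}

Let $\Lambda$ be the set of $i<t$ with $U_i\ge V_t+\delta$ and $\rho_i>0$. For $i\in\Lambda$, \eqref{eq:chain} gives $\ip{\bar y}{\xi_i}\ge\delta$. In particular $\|\xi_i\|>0$, so $\rho_i<1$ by \eqref{eq:noise}. Bessel's inequality, \eqref{eq:noise}, and $x\ge\log(1+x)$ now give
\[
|B|\ \ge\ \sum_{i\in\Lambda}\frac{\ip{\bar y}{\xi_i}^2}{\|\xi_i\|^2}
\ \ge\ \frac{\delta^2}{2}\sum_{i\in\Lambda}\frac{\rho_i}{1-\rho_i}
\ \ge\ \frac{\delta^2}{2}\sum_{i\in\Lambda}\log\frac1{1-\rho_i}.
\]
This is \eqref{eq:key}, because indices with $\rho_i=0$ do not affect the product.
\end{proof}

\subsection{Inheritance and improvement}\label{app:improve}

Write $\Ul=\liminf_tU_t$.

\begin{proof}[Proof of Proposition~\ref{prop:inherit}]
Fix $\delta>0$, and choose $K$ so that $U_i\ge\Ul-\delta$ for all $i>K$. If $V_t\le\Ul-2\delta$, then every $i$ with $K<i<t$ appears in \eqref{eq:key}, so $\prod_{i=K+1}^{t-1}(1-\rho_{i,t})\ge e^{-2|B|/\delta^2}$. By GED, this happens for only finitely many $t$. As $\delta$ is arbitrary, $\liminf_tV_t\ge\Ul$.
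\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Fix $\eps>0$. By AK and continuity, there is $c>0$ with $I\ge c$ on the compact set $\{G\ge\eps\}$. Since $G\le1$ and $I\ge0$, it follows that $G\le\eps+I/c$ on all of $\Delta(\Omega)$. By \eqref{eq:gaps},
\[
U^*-V_t\le\eps+(U_t-V_t)/c.
\]
Take a subsequence along which $U_t\to\Ul$. Along it $V_t\to\Ul$ as well, because $V_t\le U_t$ and $\liminf_tV_t\ge\Ul$. Hence $U^*-\Ul\le\eps$. As $\eps$ is arbitrary and $U_t\le U^*$, we get $U_t\to U^*$.
\end{proof}

\subsection{Excludability and the main theorem}\label{app:AK}

\begin{lemma}[Kartik et al., 2024]\label{lem:AK}
Excludability implies AK.
\end{lemma}

\begin{proof}
Suppose $G(\mu)>0$, and let $a$ be optimal at $\mu$. Then $\mu(\Omega_{b,a})>0$ for some $b\in B$. Let $\mu'$ be $\mu$ conditioned on $\Omega_{a,b}\cup\Omega_{b,a}$. Since $\Omega$ is finite, $b$ is strictly better than $a$ at every belief that puts enough weight on $\Omega_{b,a}$. By excludability, the signal leads from $\mu'$ to such a belief with positive probability. Playing $b$ after those signals and $a$ after all others is therefore strictly better under $\mu'$ than always playing $a$. The same is true under $\mu$, because $a$ and $b$ pay the same in the remaining states. Thus $I(\mu)>0$.
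\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
AK holds by assumption or by Lemma~\ref{lem:AK}. Apply Proposition~\ref{prop:inherit} and then Lemma~\ref{lem:improve}.
\end{proof}

\subsection{Necessity and the binary corollary}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Run the equilibrium in states $\theta$ and $\theta'$ on one probability space. Generate the displays by \eqref{eq:seeds}, using the same uniforms and the same decision randomizations in both runs. Independently of these, and independently across agents, couple each agent's two signals so that they coincide with probability $\beta$.

Let $E$ be the event that the signals coincide for agents $1,\dots,K$ and $t$, and that $W_{i,t}\ge\rho_{i,t}$ for $K<i<t$. Then $\PP(E)=\beta^{K+1}\prod_{i=K+1}^{t-1}(1-\rho_{i,t})$. On $E$, the first $K$ agents act identically in the two runs, by induction, and agent $t$ is shown no one else. She therefore has the same record and signal in both runs, and takes the same action. That action is wrong in one of the two states, so
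\[
\PP_\theta(A_t=b)+\PP_{\theta'}(A_t=a)\ge\PP(E).
\]
Each of these errors costs at least $\Delta$, and regret is nonnegative in every other state. Averaging over the prior gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Here $U_t=\PP(A_t=\omega)$ and $U^*=1$. From any interior belief, the unbounded likelihood ratio takes the posterior arbitrarily close to either state with positive probability. So excludability holds, and Theorem~\ref{thm:main} gives sufficiency. Mutual absolute continuity gives $\beta>0$, and Theorem~\ref{thm:nec} gives necessity.
\end{proof}

\section{Proof for anonymous sampling}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Let $\rho>0$ be the second-smallest value of $q$, let $b$ minimize $q$, and put $n=t-1\ge1$. Define $Y_i$ and $\xi_i$ by \eqref{eq:Y} with $b_i=b$, so that \eqref{eq:noise} holds. The sum
\[
\sum_{i<t}Y_i=ne_b+\sum_{a\ne b}\frac{N_{a,t}}{q(a)}\,(e_a-e_b)
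\]
is a function of the counts. With $\bar y=\EE[y\mid O_t]$, the calculation in \eqref{eq:chain} therefore applies to this sum. By the Cauchy--Schwarz inequality and \eqref{eq:noise},
\[
\frac1n\sum_{i<t}U_i\le V_t+\Bigl\langle\bar y,\frac1n\sum_{i<t}\xi_i\Bigr\rangle
\le V_t+\sqrt{\frac{2|B|(1-\rho)}{n\rho}}.
\]
Hence $\liminf_tV_t\ge\Ul$. Lemma~\ref{lem:improve} uses only \eqref{eq:gaps}, which holds for the anonymous record too, so $U_t\to U^*$. Finally, if $a^*$ is uniquely optimal in state $\theta$, with margin $\kappa>0$, then $\kappa\,\pi(\theta)\,\PP_\theta(A_t\ne a^*)\le U^*-U_t\to0$.
\end{proof}

\section{Proof for persistent displays}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
The signal $S_t$ is still independent of $O_t$ given $\omega$, so \eqref{eq:gaps} holds. Beyond this, the proofs of Theorems~\ref{thm:main} and~\ref{thm:anon} use the law of the displays only through \eqref{eq:noise}.

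To verify \eqref{eq:noise}, let $\mathcal F_i$ be generated by $\omega$, the signals and decision randomizations of agents $1,\dots,i$, and $W_1,\dots,W_{i-1}$. Then $y$, $A_1,\dots,A_i$, and the errors $\xi_j$ with $j<i$ are $\mathcal F_i$-measurable, while $W_{i,t}$ is independent of $\mathcal F_i$. Given $\mathcal F_i$, the indicator $D_{i,t}$ is thus Bernoulli with mean $Q_{i,t}(A_i)$. It follows that $\EE[\xi_i\mid\mathcal F_i]=0$ and $\EE[\xi_i\cdot\xi_i\mid\mathcal F_i]\le2(1-\rho_{i,t})/\rho_{i,t}$, which gives \eqref{eq:noise}.

The proof of Theorem~\ref{thm:nec} is unchanged, because $W_{K+1,t},\dots,W_{t-1,t}$ remain independent of one another and of the signals. Corollary~\ref{cor:binary} follows as before.
\end{proof}

\end{document}
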